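\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title{Cyclic shifts and threshold phenomena for product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Brazitikos and Pafis on
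the threshold for random polytopes generated by a product measure
$\mu^{\otimes n}$. Sorting the coordinates and averaging over cyclic shifts
bounds the measure of an arbitrary half-space from below by tail probabilities
of unweighted sample means. Supporting hyperplanes, normal cones and normal
approximation of weighted sums are then not needed. The same proof applies to
every non-degenerate $\mu$ whose moment generating function is finite at some
non-zero point, with no symmetry or tail regularity assumption. We also shorten
the proof of the sharp threshold for lattice $p$-balls.
\end{abstract}

\section{Introduction}

Consider independent random points $X_1,X_2,\dots$ in $\R^n$ with a common law
$\nu$, and the random polytopes
\[
K_N:=\conv\{X_1,\dots,X_N\},\qquad N\ge1 .
\]
We are interested in the number of points needed for the expected measure
\[
F_{n,N}(\nu):=\E[\nu(K_N)]=\int_{\R^n}\Prob(x\in K_N)\,d\nu(x)
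\]
to pass from near $0$ to near $1$. When $\nu=\mu_n:=\mu^{\otimes n}$, the
expected answer is $\log N\approx n\,\E_\mu[\Lambda_\mu^\ast]$, where
$\Lambda_\mu^\ast$ is the Cram\'er transform of $\mu$.

\paragraph{Earlier work.}
Dyer, F\"uredi and McDiarmid \cite{DFM} found the threshold for the volume
spanned by random vertices of the cube. Gatzouras and Giannopoulos \cite{GaGia}
extended their method to even, compactly supported marginals, and Pafis
\cite{Paf} adapted it to $F_{n,N}(\mu_n)$. Both extensions assume the
\emph{$\Lambda^\ast$-condition}, namely that
$-\log\mu([t,\infty))\sim\Lambda_\mu^\ast(t)$ as $t$ tends to the right endpoint
of the support. Log-concave measures are studied in \cite{BC,BGP,Paf2}.
Brazitikos and Pafis \cite[Theorem~2.3]{BP} established the threshold for even
marginals which are compactly supported with an atom at the endpoint, or
discrete log-concave with regular tails. Their theorem, stated below as
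Theorem~\ref{thm:BP}, is the subject of this paper.

\paragraph{The supporting half-space method.}
The main step in all these proofs is a lower bound for Tukey's half-space depth.
In \cite{BP,GaGia,Paf} one reduces to half-spaces that support a sublevel set of
$\Lambda_{\mu_n}^\ast$ and identifies their normals with gradients of
$\Lambda_{\mu_n}^\ast$. The resulting weighted sum is estimated by exponential
tilting and normal approximation, and the coordinates near the endpoint are
controlled by the $\Lambda^\ast$-condition. An atom at the endpoint allows
contact points at which there is no gradient. It was pointed out in \cite{BP}
that \cite{DFM} overlooks this case, and the gap was closed there by computing
the normal cones. The unbounded case in \cite{BP} needs, in addition, a
characterization of the $\Lambda^\ast$-condition based on a theorem of
\cite{BC}. The later work \cite{BP2} relies on the same depth estimate, and we
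know of no other proof of it.

\paragraph{The approach of this paper.}
We treat all half-spaces at once, without determining their normals. The
starting point is that, for i.i.d.\ random variables $Y_i$ and \emph{any}
weights $w_i\ge0$,
\[
\Prob\Big(\sum_{i=1}^m w_i(Y_i-t)\ge0\Big)\ \ge\
\frac1m\,\Prob\Big(\frac{Y_1+\dots+Y_m}{m}\ge t\Big).
\]
Indeed, on the event on the right, some cyclic shift of $(Y_1,\dots,Y_m)$
satisfies the inequality on the left. To bound the depth of a point $x$, we sort
its coordinates and apply this inequality to blocks of a fixed length $m$. The
weights disappear, and what remains is Cram\'er's classical theorem for sample
means on the line, whose short proof we include. A leave-one-out argument then
passes from depth to convex hulls.

Apart from elementary measure theory, we use without proof only Carath\'eodory's
theorem, the strong law of large numbers and the central limit theorem for
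bounded i.i.d.\ variables. The two cases of Theorem~\ref{thm:BP} are handled
together, and most of its hypotheses turn out to be unnecessary.

\paragraph{Sources of the ideas.}
The use of half-space depth, and the easy half of the threshold, go back to
\cite{DFM}. Hayakawa, Lyons and Oberhauser \cite{HLO} proved that, for any
measure, depth determines the number of samples needed to capture a point up to
a factor of order $n$. Lemma~\ref{lem:hull} is a weak form of their estimates,
which we prove by the standard leave-one-out count, as in the sampling lemma of
G\"artner and Welzl \cite{GW}. Averaging over cyclic shifts is familiar from
Katona's cycle method \cite{Kat}. Charging each sorted block to the next one is
the linear grouping trick from bin packing \cite{FL}. The new step is the
combination of the last two devices in Proposition~\ref{prop:depth}.

\section{Notation and main statements}

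We write $\langle\cdot,\cdot\rangle$ for the inner product of $\R^n$,
$\|\cdot\|_p$ for the $\ell_p$-norm, $B_p^n$ for its unit ball, and $|A|$ for
the cardinality of a set $A$. All measures are Borel probability measures. For
a measure $\nu$ on $\R^n$, the half-space depth, the logarithmic moment
generating function and the Cram\'er transform are
\begin{gather*}
q_\nu(x):=\inf_{\theta\ne0}\nu\big(\{y:\langle\theta,y-x\rangle\ge0\}\big),\\
\Lambda_\nu(\xi):=\log\int e^{\langle\xi,y\rangle}\,d\nu(y),\qquad
\Lambda_\nu^\ast(x):=\sup_{\xi\in\R^n}\{\langle\xi,x\rangle-\Lambda_\nu(\xi)\}.
\end{gather*}
The function $q_\nu$ is upper semicontinuous, hence measurable. Markov's
inequality gives $q_\nu(x)\le e^{\Lambda_\nu(\xi)-\langle\xi,x\rangle}$ for
every $\xi$, so that
\begin{equation}\label{eq:chernoff}
0\le\Lambda_\nu^\ast(x)\le-\log q_\nu(x).
\end{equation}
For a measure $\mu$ on $\R$ we put $\mu_n:=\mu^{\otimes n}$ and
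$\kappa:=\E_\mu[\Lambda_\mu^\ast]$. By independence,
$\Lambda_{\mu_n}^\ast(x)=\sum_i\Lambda_\mu^\ast(x_i)$, and hence
$\E_{\mu_n}[\Lambda_{\mu_n}^\ast]=\kappa n$.

Following \cite{BP}, for $\delta\in(0,1)$ we set
\begin{align*}
\varrho_1(\nu,\delta)&:=\sup\{r>0:\ F_{n,N}(\nu)\le\delta\text{ for all }N\le e^r\},\\
\varrho_2(\nu,\delta)&:=\inf\{r>0:\ F_{n,N}(\nu)\ge1-\delta\text{ for all }N\ge e^r\}.
\end{align*}

\begin{definition}
Let $\nu_n$ be measures on $\R^n$ and let $T_n>0$. The sequence $(\nu_n)$ has a
\emph{weak threshold} around $(T_n)$ if, for all $\delta,\varepsilon\in(0,1)$
and all sufficiently large $n$,
\[
\varrho_1(\nu_n,\delta)\ge(1-\varepsilon)T_n
\qquad\text{and}\qquad
\varrho_2(\nu_n,\delta)\le(1+\varepsilon)T_n .
\]
The threshold is \emph{sharp} if the same holds with $\delta$ replaced by the
terms of some sequence $\delta_n\to0$.
\end{definition}

A weak threshold is automatically sharp. Indeed, choose $n_2<n_3<\cdots$ such
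that the inequalities hold with $\delta=\varepsilon=1/j$ for $n\ge n_j$, and put
$\delta_n=1/j$ for $n_j\le n<n_{j+1}$. It is therefore enough to prove weak
thresholds.

\begin{theorem}[{\cite[Theorem~2.3]{BP}}]\label{thm:BP}
Let $\mu$ be an even measure on $\R$ whose support has right endpoint
$x^\ast\in(0,+\infty]$. Suppose that one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $x^\ast<+\infty$ and $\mu(\{x^\ast\})>0$;
\item[{\rm(ii)}] $\mu$ is concentrated on $\Z$, with masses $p(k)=e^{-g(k)}>0$
such that $p(k)^2\ge p(k-1)p(k+1)$ for all $k\in\Z$ and $g(k+1)/g(k)\to1$ as
$k\to\infty$.
\end{enumerate}
Then $(\mu_n)$ has a weak threshold around $(\E_{\mu_n}[\Lambda_{\mu_n}^\ast])$.
\end{theorem}

We prove it in the following more general form.

\begin{theorem}\label{thm:main}
Let $\mu$ be a measure on $\R$ which is not a point mass, and suppose that
$\Lambda_\mu(\xi)<+\infty$ for some $\xi\ne0$. Then $0<\kappa<+\infty$, and
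$(\mu_n)$ has a sharp threshold around
$(\E_{\mu_n}[\Lambda_{\mu_n}^\ast])=(\kappa n)$.
\end{theorem}

Every measure excluded here has $\kappa=0$. Thus the threshold holds whenever
its proposed location is positive. The reason is a law of large numbers for the
depth, which needs no hypothesis on $\mu$.

\begin{theorem}\label{thm:lln}
Let $Z_1,Z_2,\dots$ be independent with an arbitrary common law $\mu$ on $\R$.
Then $\kappa<+\infty$ and, almost surely,
\[
-\frac1n\log q_{\mu_n}(Z_1,\dots,Z_n)\longrightarrow\kappa .
\]
\end{theorem}

We also give a short proof of the other threshold theorem of \cite{BP}. The
moment bounds and the counterexamples of that paper are independent of these
theorems, and we do not discuss them.

\begin{theorem}[{\cite[Theorem~2.4]{BP}}]\label{thm:lattice}
For fixed $r,p\ge1$, the uniform measures on $\Z^n\cap rB_p^n$ have a sharp
threshold around $T_n=\log|\Z^n\cap rB_p^n|$, and
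$T_n\sim\lfloor r^p\rfloor\log n$.
\end{theorem}

\section{Half-space depth and the convex hull}

The next lemma requires no general position assumption, so atoms play no
special role.

\begin{lemma}\label{lem:hull}
For every measure $\nu$ on $\R^n$, every $x\in\R^n$ and every $N\ge1$,
\[
\Prob(x\in K_N)\le Nq_\nu(x)
\qquad\text{and}\qquad
q_\nu(x)\,\Prob(x\notin K_N)\le\frac{n+1}{N+1}.
\]
\end{lemma}

\begin{proof}
If $x\in K_N$, then each half-space $\{y:\langle\theta,y-x\rangle\ge0\}$ contains
one of $X_1,\dots,X_N$. A union bound for fixed $\theta$, followed by the
infimum over $\theta$, gives the first inequality.

For the second, call an index $i\le N+1$ \emph{essential} if deleting $X_i$ from
the list $X_1,\dots,X_{N+1}$ strictly increases the distance from $x$ to the
convex hull. By Carath\'eodory's theorem, the point of $K_{N+1}$ nearest to $x$
is a convex combination of at most $n+1$ members of the list, and no other index
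can be essential. By symmetry,
\[
\Prob(N+1\text{ is essential})\le\frac{n+1}{N+1}.
\]
Now condition on $X_1,\dots,X_N$, suppose that $x\notin K_N$, and let $z$ be the
point of $K_N$ nearest to $x$. With conditional probability at least $q_\nu(x)$
we have $\langle x-z,X_{N+1}-x\rangle\ge0$, and then
\[
\langle x-z,X_{N+1}-z\rangle\ge\|x-z\|_2^2>0 .
\]
In that case a small step from $z$ towards $X_{N+1}$ decreases the distance to
$x$, so $N+1$ is essential.
\end{proof}

\section{Threshold for product measures}

In this section $\mu$ is any measure on $\R$, the variables $Y_1,Y_2,\dots$ are
independent with law $\mu$, and $S_m=Y_1+\dots+Y_m$. We will compare the depth
of $\mu_n$ with the one-dimensional functions
\[
\psi_m(t):=-\frac1m\log\min\big\{\Prob(S_m\ge mt),\,\Prob(S_m\le mt)\big\}
\in[0,+\infty].
\]
Note that $\psi_1=-\log q_\mu$. Since
$\Prob(S_m\ge mt)\ge\Prob(Y_1\ge t)^m$, and likewise for the lower tail,
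\begin{equation}\label{eq:dom}
0\le\psi_m\le\psi_1 .
\end{equation}

\subsection{From half-spaces to sample means}

\begin{lemma}[cyclic shifts]\label{lem:cyclic}
If $t\in\R$ and the numbers $w_1,\dots,w_m$ are all non-negative or all
non-positive, then
\[
\Prob\Big(\sum_{i=1}^mw_i(Y_i-t)\ge0\Big)\ge\frac1m\,e^{-m\psi_m(t)} .
\]
\end{lemma}

\begin{proof}
For $1\le j\le m$ put $W_j=\sum_{i=1}^m w_i(Y_{i+j}-t)$, with indices taken
modulo $m$. Each $W_j$ has the same law as the sum in the statement, and
\[
W_1+\dots+W_m=(w_1+\dots+w_m)(S_m-mt).
\]
The right-hand side is non-negative with probability at least
$e^{-m\psi_m(t)}$. Whenever it is non-negative, so is some $W_j$. A union bound
finishes the proof.
\end{proof}

The following inequality replaces the whole supporting half-space analysis.

\begin{proposition}\label{prop:depth}
For all $m,n\ge1$ and all $x\in\R^n$,
\[
-\log q_{\mu_n}(x)\ \le\
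\sum_{i=1}^n\psi_m(x_i)+\frac{\log m}{m}\,n+4m\max_{i\le n}\psi_1(x_i).
\]
\end{proposition}

\begin{proof}
We may assume that $M:=\max_i\psi_1(x_i)$ is finite. Fix $\theta\in\R^n$, and
define the cost of a set $I\subseteq\{1,\dots,n\}$ by
\[
c(I):=-\log\Prob\Big(\sum_{i\in I}\theta_i(Y_i-x_i)\ge0\Big).
\]
We have to bound $c(\{1,\dots,n\})$. A single index costs at most $M$. Moreover,
$c(I\cup J)\le c(I)+c(J)$ for disjoint $I$ and $J$, because the two sums are
independent and their total is non-negative when both are.

Let $I=\{i:\theta_i\ge0\}$. List its elements in non-decreasing order of $x_i$.
Cut the list into consecutive blocks $B_1,\dots,B_s$ of length $m$, followed by
fewer than $m$ remaining indices; here $s=\lfloor|I|/m\rfloor$ may be zero. Let
$j<s$ and $i\in B_{j+1}$. Then $\theta_lx_l\le\theta_lx_i$ for every $l\in B_j$,
so Lemma~\ref{lem:cyclic} with $t=x_i$ gives
\[
c(B_j)\le-\log\Prob\Big(\sum_{l\in B_j}\theta_l(Y_l-x_i)\ge0\Big)
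\le\log m+m\psi_m(x_i).
\]
Averaging over the $m$ indices $i\in B_{j+1}$, we get
\[
c(B_j)\le\log m+\sum_{i\in B_{j+1}}\psi_m(x_i)\qquad(1\le j<s).
\]
Fewer than $2m$ elements of $I$ lie outside these blocks $B_j$, $j<s$, and each
of them costs at most $M$. Since $\psi_m\ge0$, adding the costs yields
\begin{equation}\label{eq:half}
c(I)\le\sum_{i\in I}\psi_m(x_i)+\frac{\log m}{m}\,|I|+2mM .
\end{equation}
The same argument proves \eqref{eq:half} for $I=\{i:\theta_i<0\}$, if we list
this set in non-increasing order of $x_i$. Add the two bounds and take the
supremum over $\theta$.
\end{proof}

\subsection{Two classical facts on the line}

The first fact is well known; compare \cite[Proposition~3.2]{BC}.

\begin{lemma}\label{lem:integrable}
We have $\E_\mu[\psi_1]\le2$.
\end{lemma}

\begin{proof}
Let $u>0$. The set $\{t:\mu([t,\infty))<e^{-u}\}$ is either empty or an
increasing union of half-lines $[t,\infty)$ of measure less than $e^{-u}$. So
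its measure is at most $e^{-u}$. The same holds for the lower tail. Hence
$\mu(\{\psi_1>u\})\le2e^{-u}$, and we integrate over $u$.
\end{proof}

The second is the lower bound in Cram\'er's theorem, which holds with no moment
assumption \cite[Section~2.2.1]{DZ}. We reproduce the textbook proof for
completeness.

\begin{lemma}[Cram\'er]\label{lem:cramer}
For every $t\in\R$ we have
$\limsup_{m\to\infty}\psi_m(t)\le\Lambda_\mu^\ast(t)$.
\end{lemma}

\begin{proof}
After a translation we may take $t=0$. By reflection, it suffices to show that
\[
\liminf_{m\to\infty}\Prob(S_m\ge0)^{1/m}\ \ge\
\rho:=\inf_{\xi\in\R}\E e^{\xi Y_1}=e^{-\Lambda_\mu^\ast(0)} .
\]
If $Y_1\ge0$ almost surely, this is clear, as $\rho\le1$. If $Y_1\le0$ almost
surely, then
$\Prob(S_m\ge0)^{1/m}=\mu(\{0\})=\lim_{\xi\to+\infty}\E e^{\xi Y_1}\ge\rho$.

Otherwise, choose $R_0$ such that $[-R_0,0)$ and $(0,R_0]$ both have positive
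measure. For $R\ge R_0$, the smooth function
$\phi_R(\xi)=\int_{[-R,R]}e^{\xi y}\,d\mu(y)$ tends to infinity as
$|\xi|\to\infty$, so it attains a minimum $\rho_R\in(0,1]$ at some $\xi_R$. Since
$\phi_R'(\xi_R)=0$, the probability measure $\rho_R^{-1}e^{\xi_Ry}\,d\mu(y)$ on
$[-R,R]$ has mean zero, and its variance is positive. Writing $\widetilde\Prob$
for probabilities when the $Y_i$ have this law, we have
\[
\Prob(S_m\ge0)\ge
\rho_R^m\,e^{-|\xi_R|\sqrt m}\;\widetilde\Prob\big(0\le S_m\le\sqrt m\,\big).
\]
The last factor has a positive limit by the central limit theorem, so
$\liminf_m\Prob(S_m\ge0)^{1/m}\ge\rho_R$. Finally, the $\xi_R$ are bounded,
because $\phi_{R_0}(\xi_R)\le\rho_R\le1$. Along some sequence $R\to\infty$ they
converge to a limit $\xi$, and along it Fatou's lemma gives
$\liminf\rho_R\ge\E e^{\xi Y_1}\ge\rho$.
\end{proof}

\subsection{Proof of the threshold}

Let $Z_1,Z_2,\dots$ be independent with law $\mu$, and put
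$D_n:=-\log q_{\mu_n}(Z_1,\dots,Z_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
By \eqref{eq:chernoff}, \eqref{eq:dom} and Lemma~\ref{lem:integrable}, the
functions $\Lambda_\mu^\ast$ and $\psi_m$ are dominated by the integrable
function $\psi_1$. In particular $\kappa<+\infty$. By \eqref{eq:chernoff} and
Proposition~\ref{prop:depth}, for every $m$,
\[
\frac1n\sum_{i=1}^n\Lambda_\mu^\ast(Z_i)\ \le\ \frac{D_n}{n}\ \le\
\frac1n\sum_{i=1}^n\psi_m(Z_i)+\frac{\log m}{m}
+\frac{4m}{n}\max_{i\le n}\psi_1(Z_i).
\]
The strong law of large numbers applies to both averages. It also gives
$\psi_1(Z_n)/n\to0$, so the last term tends to $0$ almost surely. Hence, almost
surely, for every $m$,
\[
\kappa\le\liminf_{n\to\infty}\frac{D_n}{n}\le\limsup_{n\to\infty}\frac{D_n}{n}
\le\E[\psi_m(Z_1)]+\frac{\log m}{m}.
\]
Fatou's lemma, applied to $\psi_1-\psi_m\ge0$, and Lemma~\ref{lem:cramer} show
that $\limsup_m\E[\psi_m(Z_1)]\le\kappa$. Let $m\to\infty$.
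\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi\ne0$ with $\Lambda_\mu(\xi)<+\infty$. If $\kappa=0$, then
$\Lambda_\mu^\ast(Z_1)=0$ almost surely, and so
$e^{\xi Z_1}\le\E e^{\xi Z_1}<+\infty$ almost surely. This forces $Z_1$ to be
constant, contrary to the hypothesis. Thus $0<\kappa<+\infty$.

Fix $\varepsilon\in(0,1)$. Integrating Lemma~\ref{lem:hull} with respect to
$\mu_n$, we obtain
\begin{align*}
F_{n,N}(\mu_n)&\le\E\min\big\{1,\ e^{(1-\varepsilon)\kappa n-D_n}\big\}
&&\text{for all }N\le e^{(1-\varepsilon)\kappa n},\\
1-F_{n,N}(\mu_n)&\le\E\min\big\{1,\ (n+1)e^{D_n-(1+\varepsilon)\kappa n}\big\}
&&\text{for all }N\ge e^{(1+\varepsilon)\kappa n}.
\end{align*}
Both right-hand sides tend to $0$, by Theorem~\ref{thm:lln} and bounded
convergence. So, for each $\delta\in(0,1)$ and all large $n$, we have
$\varrho_1(\mu_n,\delta)\ge(1-\varepsilon)\kappa n$ and
$\varrho_2(\mu_n,\delta)\le(1+\varepsilon)\kappa n$.
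\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
Since $\mu$ is even and $x^\ast>0$, it is not a point mass. In case (i),
$\Lambda_\mu$ is finite everywhere. In case (ii), the ratios $p(k+1)/p(k)$ are
non-increasing, and one of them is less than $1$ because $p$ is summable. Hence
$p(k)$ decays at least geometrically as $k\to+\infty$, and
$\Lambda_\mu(\xi)<+\infty$ for small $\xi>0$. In both cases
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Sharp threshold for lattice balls}

Here we keep the layer $A_n$ and the half-spaces used in \cite[Section~5.2]{BP}.
The first inequality of Lemma~\ref{lem:hull} replaces the counting of distinct
samples and of pairs of samples on a face.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $k=\lfloor r^p\rfloor$, $L_n=\Z^n\cap rB_p^n$ and $M_n=|L_n|$, and let
$\nu_n$ be uniform on $L_n$. A point $y\in L_n$ has integer coordinates, so
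$\|y\|_1\le\|y\|_p^p\le r^p$, and therefore $\|y\|_1\le k$. Let
$A_n\subseteq L_n$ consist of the $2^k\binom nk$ points of $\{-1,0,1\}^n$ with
exactly $k$ non-zero coordinates. Any other point of $L_n$ has at most $k-1$
non-zero coordinates, all in $[-k,k]$, so there are $O(n^{k-1})$ such points.
Consequently $\log M_n\sim k\log n$ and $\nu_n(A_n)=1-O(1/n)$.

Let $x\in A_n$. If $y\in L_n$ satisfies
$\langle x,y\rangle\ge\langle x,x\rangle=k$, then $\|y\|_1\le k$ forces $y$ to
vanish outside the support of $x$. Thus $q_{\nu_n}(x)\le(2k+1)^k/M_n$. On the
other hand, each point of $L_n$ belongs to the sample with probability
$1-(1-1/M_n)^N$. With Lemma~\ref{lem:hull}, these facts give
\[
1-e^{-N/M_n}\ \le\ F_{n,N}(\nu_n)\ \le\ (2k+1)^k\,\frac{N}{M_n}+O(1/n).
\]
The upper bound tends to $0$ uniformly for $N\le M_n^{1-\varepsilon}$, and the
lower bound tends to $1$ uniformly for $N\ge M_n^{1+\varepsilon}$.
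\end{proof}

\section{Consequences and examples}

\subsection{The uniform depth estimate}

Theorem~\ref{thm:lln} concerns typical points. When there is an atom at the
endpoint, Proposition~\ref{prop:depth} also recovers the uniform estimate
\cite[Theorem~4.9]{BP}, which is the statement that repairs the argument of
\cite{DFM}. Points on the boundary of the cube need no separate treatment.

\begin{corollary}
Let $\mu$ be as in Theorem~\ref{thm:BP}{\rm(i)} and let $\zeta>0$. There is
$n_0(\mu,\zeta)$ such that
\[
q_{\mu_n}(x)\ge\exp\big(-\Lambda_{\mu_n}^\ast(x)-2\zeta n\big)
\qquad\text{for all }n\ge n_0(\mu,\zeta)\text{ and }x\in\R^n.
\]
\end{corollary}

\begin{proof}
Outside $[-x^\ast,x^\ast]^n$ we have $\Lambda_{\mu_n}^\ast=+\infty$, and there is
nothing to prove. On $[-x^\ast,x^\ast]$ we have
$\Lambda_\mu^\ast\le\psi_1\le M:=-\log\mu(\{x^\ast\})$. Being convex, lower
semicontinuous and finite on this interval, $\Lambda_\mu^\ast$ is continuous on
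it. Choose $0=t_0<\dots<t_k=x^\ast$ such that $\Lambda_\mu^\ast$ varies by at
most $\zeta/2$ on each $[t_{j-1},t_j]$. By Lemma~\ref{lem:cramer}, we can choose
$m$ with $(\log m)/m\le\zeta/2$ and
$\psi_m(t_j)\le\Lambda_\mu^\ast(t_j)+\zeta/2$ for all $j$. Since $\mu$ is even,
$\psi_m$ and $\Lambda_\mu^\ast$ are even, and $\psi_m$ is non-decreasing on
$[0,x^\ast]$. Hence $\psi_m\le\Lambda_\mu^\ast+\zeta$ on $[-x^\ast,x^\ast]$.
Proposition~\ref{prop:depth} gives the claim as soon as $n\ge8mM/\zeta$.
\end{proof}

\subsection{Two examples}

\begin{remark}[volume in the cube]
The proof of Theorem~\ref{thm:lln} uses the law of the $Z_i$ only through the
bound $\E[\psi_1(Z_1)]<+\infty$. If the $Z_i$ have any other law $\lambda$ with
this property, it gives $D_n/n\to c:=\int\Lambda_\mu^\ast\,d\lambda$ almost
surely. Integrating Lemma~\ref{lem:hull} with respect to $\lambda^{\otimes n}$,
we see that $\E[\lambda^{\otimes n}(K_N)]$ tends to $0$ for
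$N\le e^{(c-\varepsilon)n}$ and to $1$ for $N\ge e^{(c+\varepsilon)n}$, where
the $X_i$ still have law $\mu_n$.

For example, let $\mu$ be uniform on $\{-1,1\}$ and $\lambda$ uniform on
$[-1,1]$. On $[-1,1]$ we have $\psi_1\le\log2$ and
$\Lambda_\mu^\ast(t)=\frac12(1+t)\log(1+t)+\frac12(1-t)\log(1-t)$, so
$c=\log2-\frac12$. This is the volume threshold $(2/\sqrt e)^n$ of \cite{DFM}.
\end{remark}

\begin{remark}[failure of the $\Lambda^\ast$-condition]
Let $p(k)$ be proportional to $\exp(-2^{|k|})$ for $k\in\Z$. This measure is
even and discrete log-concave, but $g(k+1)/g(k)\to2$. By
\cite[Theorem~4.13]{BP}, it does not satisfy the $\Lambda^\ast$-condition.
Theorem~\ref{thm:main} shows that its powers nevertheless have a sharp
threshold, as do the powers of every non-degenerate discrete log-concave measure
on $\Z$.
\end{remark}

\bigskip

\noindent\textbf{Mathematics Subject Classification (2020).}
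Primary: 60D05; Secondary: 52A22, 60F10, 60E15.

\noindent\textbf{Keywords.}
random polytopes; product measures; half-space depth; Cram\'er transform;
cyclic shifts; thresholds.

\begin{thebibliography}{99}

\bibitem{BC}
S.~Brazitikos and G.~Chasapis,
\emph{Sharp estimates for the Cram\'er transform of log-concave measures and
geometric applications}, arXiv:2405.07253.

\bibitem{BGP}
S.~Brazitikos, A.~Giannopoulos and M.~Pafis,
\emph{Threshold for the expected measure of random polytopes}, arXiv:2208.04177.

\bibitem{BP}
S.~Brazitikos and M.~Pafis,
\emph{Discrete log-concavity and threshold phenomena for atomic measures},
arXiv:2601.15444.

\bibitem{BP2}
S.~Brazitikos and M.~Pafis,
\emph{Many facets in random polytopes from product and log-concave measures},
arXiv:2608.26692.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni,
\emph{Large Deviations Techniques and Applications}, 2nd ed., Springer,
New York, 1998.

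\bibitem{DFM}
M.~E.~Dyer, Z.~F\"uredi and C.~McDiarmid,
\emph{Volumes spanned by random points in the hypercube},
Random Structures Algorithms \textbf{3} (1992), 91--106.

\bibitem{FL}
W.~Fernandez de la Vega and G.~S.~Lueker,
\emph{Bin packing can be solved within $1+\varepsilon$ in linear time},
Combinatorica \textbf{1} (1981), 349--355.

\bibitem{GW}
B.~G\"artner and E.~Welzl,
\emph{A simple sampling lemma: analysis and applications in geometric
optimization}, Discrete Comput. Geom. \textbf{25} (2001), 569--590.

\bibitem{GaGia}
D.~Gatzouras and A.~Giannopoulos,
\emph{Threshold for the volume spanned by random points with independent
coordinates}, Israel J. Math. \textbf{169} (2009), 125--153.

\bibitem{HLO}
S.~Hayakawa, T.~Lyons and H.~Oberhauser,
\emph{Estimating the probability that a given vector is in the convex hull of a
random sample}, arXiv:2101.04250.

\bibitem{Kat}
G.~O.~H.~Katona,
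\emph{A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem},
J. Combin. Theory Ser. B \textbf{13} (1972), 183--184.

\bibitem{Paf}
M.~Pafis,
\emph{Threshold for the expected measure of the convex hull of random points
with independent coordinates}, arXiv:2303.02465.

\bibitem{Paf2}
M.~Pafis,
\emph{Cram\'er transform, half-space depth and threshold phenomena for convex
bodies}, arXiv:2608.29972.

\end{thebibliography}

\end{document}
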